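\documentclass[12pt,fleqn]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{THEO}{Theorem}[section]
\newtheorem{PROP}[THEO]{Proposition}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{CLAI}[THEO]{Claim}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\vf}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cc}{{}^\frown}
\DeclareMathOperator{\Clop}{Clop}

\title[A minimally generated algebra which is not WRN]{A short construction of a minimally generated algebra which is not weakly Radon-Nikod\'ym}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 06E15; Secondary 46B22, 46B50, 54C35.}
\keywords{Minimally generated Boolean algebra, Rosenthal compactum, weakly Radon-Nikod\'ym compact}

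\begin{document}

\begin{abstract}
The weakly Radon-Nikod\'ym (WRN) compacta are, up to homeomorphism, the weak*-compact sets in duals of Banach spaces with no copy of $\ell_1$. Avil\'es, Mart\'inez-Cervantes and Plebanek found a minimally generated Boolean algebra whose Stone space is separable and Rosenthal compact but not WRN. We give a short, elementary proof of their theorem by means of a different space: the family of those subsets of $\w^\w$ that are disjoint from, or comparable with, each basic clopen set.
\end{abstract}

\maketitle

\section{Introduction}

A compact space is \emph{weakly Radon-Nikod\'ym} (WRN) when it is homeomorphic to a weak*-compact subset of $X^*$ for some Banach space $X$ that has no subspace isomorphic to $\ell_1$. This class is due to E.\ Glasner and M.\ Megrelishvili \cite{GM12}, and it extends the class of Radon-Nikod\'ym compacta of I.\ Namioka \cite{Nam87}. A Boolean algebra is called WRN when its Stone space is WRN.

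A.\ Avil\'es, G.\ Mart\'inez-Cervantes and G.\ Plebanek \cite{AMP} compared these algebras with the minimally generated algebras of S.\ Koppelberg \cite{Ko89} and showed that neither class includes the other. One direction is a quick consequence of an earlier example of Koppelberg, see \cite[Example 4.4]{AMP}. The substantial direction, which settled a question of W.\ Marciszewski, is \cite[Theorem 5.5]{AMP}: \emph{there is a minimally generated algebra whose Stone space is a separable Rosenthal compactum and is not WRN.}

The algebra of \cite{AMP} is built from a Borel isomorphism between the Cantor set and a space of permutations. The failure of WRN is obtained there from a category argument, a measure estimate, a lemma extracting independent sequences from families separated by a measure, and a combinatorial characterization of WRN compacta from \cite{MC}. The Rosenthal property comes from the theorem that separable compact sets of Borel functions on a Polish space are Rosenthal compact.

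\bigskip

In this note we prove the same statement, Theorem \ref{ex:5} below, without any of those tools. Our space $K$ is an explicit compact family of closed subsets of $\w^\w$, so it is Rosenthal compact for trivial reasons. Its clopen algebra has a set of generators with only countably many pairwise intersections, and in section \ref{mg} we check that this alone implies minimal generation. Finally, given a weak*-embedding of $K$ into $X^*$, one diagonalization produces a copy of the basis of $\ell_1$ in $X$. Apart from Stone duality, we use only compactness and the uniform boundedness principle.

The example is modelled on Talagrand's compact space \cite{Ta79}, which consists of the subsets of $\w^\w$ in which all pairs of distinct points first differ at the same coordinate. That space is not WRN, as shown by Mart\'inez-Cervantes \cite{MC}, but it is not separable either. We enlarge the points of each such set to basic clopen sets. This keeps the obstruction to being WRN and yields both separability and minimal generation. The idea of getting minimal generation from generators that interact only within a countable subalgebra is already present in \cite[Claim 5.2]{AMP}, and our final estimate is H.\ Rosenthal's computation for independent sequences \cite[Proposition 4]{Ro74}.

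\section{Preliminaries}\label{pr}

Banach spaces are real. Boolean operations are written as set operations, and $\la\cH\ra$ is the subalgebra generated by $\cH$. A zero-dimensional compact space $K$ is the Stone space of its algebra $\Clop(K)$ of clopen sets.

A \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact set of Baire-one functions on a Polish space. The characteristic function of a nonempty closed set $F$ in a metric space is Baire-one, being the pointwise limit of the functions $\max(0,1-n\operatorname{dist}(\cdot,F))$.

For $s\in\w^{<\w}$ we denote by $|s|$ the length of $s$, by $s\cc i$ its extension by $i\in\w$, and by $[s]$ the clopen set of all $x\in\w^\w$ extending $s$. The first $n$ terms of $x\in\w^\w$ form the sequence $x|n$. We need the following standard diagonal argument.

\begin{LEMM}\label{pr:1}
For every function $m:\w^\w\to\w$ there are $s\in\w^{<\w}$ and points $x_i\in[s\cc i]$, $i\in\w$, such that $m(x_i)\le |s|$ for all $i$.
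\end{LEMM}

\begin{proof}
If not, then for each $s$ there is $i$ such that $m>|s|$ everywhere on $[s\cc i]$. Starting from the empty sequence and always appending such an $i$, we obtain $x\in\w^\w$ with $m(x)>n$ for all $n$, which is absurd.
\end{proof}

\section{Minimally generated algebras}\label{mg}

An extension of Boolean algebras is \emph{minimal} if no algebra lies strictly between the two. An algebra is \emph{minimally generated} if it is the union of a continuous well-ordered chain of subalgebras that starts at $\{0,1\}$ and has minimal successor steps \cite{Ko89}. We allow repetitions in the chain, as they can be deleted.

Every countable algebra is minimally generated. Indeed, it is the union of a sequence of finite algebras in which each step splits at most one atom into two, and counting atoms shows that such steps are minimal.

\begin{PROP}\label{mg:1}
Suppose that $\fA$ is generated by $\{g_\xi:\xi<\kappa\}$ and that the set $\cD=\{g_\xi\cap g_\eta:\xi\neq\eta\}$ is countable. Then $\fA$ is minimally generated.
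\end{PROP}

\begin{proof}
For $\xi\le\kappa$ put $\cH_\xi=\cD\cup\{g_\eta:\eta<\xi\}$ and $\fB_\xi=\la\cH_\xi\ra$. This is a continuous chain leading from the countable algebra $\fB_0$ to $\fA$, so it suffices to show that $\fB_{\xi+1}$ is a minimal extension of $\fB_\xi$ for each $\xi<\kappa$.

Every $h\in\cH_\xi$ lies below some $g_\eta$ with $\eta\ne\xi$, and therefore
\[ g_\xi\cap h=(g_\xi\cap g_\eta)\cap h\in\fB_\xi.\]
The elements $a$ such that $a\cap h\in\fB_\xi$ form an algebra containing $\fB_\xi$ and $g_\xi$, hence containing $\fB_{\xi+1}$. It follows that the ideal $\cJ$ of $\fB_{\xi+1}$ generated by $\cH_\xi$ is included in $\fB_\xi$.

Consequently, an algebra between $\fB_\xi$ and $\fB_{\xi+1}$ is determined by its image in $\fB_{\xi+1}/\cJ$. This quotient is generated by the class of $g_\xi$, so it has at most four elements and at most two subalgebras. Thus nothing lies strictly between $\fB_\xi$ and $\fB_{\xi+1}$.
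\end{proof}

\section{Example of a separable Rosenthal compactum which is not WRN}\label{ex}

Let $K$ be the family of all $F\sub\w^\w$ such that, for every $s\in\w^{<\w}$,
\[ F\cap[s]=\emptyset\quad\mbox{or}\quad F\sub[s]\quad\mbox{or}\quad [s]\sub F.\]
We identify sets with their characteristic functions and give $K$ the topology of pointwise convergence. For $s\in\w^{<\w}$ and $Z\sub\w$ consider the clopen set
\[ F(s,Z)=\bigcup_{i\in Z}[s\cc i].\]

\begin{CLAI}\label{ex:1}
The space $K$ is compact, and its elements are exactly the singletons and the sets $F(s,Z)$.
\end{CLAI}

\begin{proof}
If $F\notin K$, this is witnessed by some $s$ and three points, one in each of $F\cap[s]$, $F\sm[s]$ and $[s]\sm F$. Hence $K$ is closed in $2^{\w^\w}$.

Singletons obviously belong to $K$. So does $F(s,Z)$: it is included in $[t]$ when $t$ is an initial segment of $s$, and any other $[t]$ is either inside it or disjoint from it. Note that $\emptyset=F(s,\emptyset)$.

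Conversely, let $F\in K$ have at least two points and let $s$ be the longest sequence with $F\sub[s]$. No $[s\cc i]$ includes $F$, so each $[s\cc i]$ is inside $F$ or disjoint from $F$. This means that $F=F(s,Z)$ for some $Z$.
\end{proof}

\begin{CLAI}\label{ex:2}
The space $K$ is a separable Rosenthal compactum.
\end{CLAI}

\begin{proof}
By Claim \ref{ex:1}, the elements of $K$ are closed subsets of $\w^\w$, so their characteristic functions are Baire-one. The countably many sets $F(s,Z)$ with $Z$ finite are dense in $K$, because
\[ F(s,Z)=\lim_n F(s,Z\cap\{0,\dots,n\})\quad\mbox{and}\quad \{x\}=\lim_n F(x|n,\{x(n)\}).\qedhere\]
\end{proof}

\begin{CLAI}\label{ex:3}
The algebra $\Clop(K)$ is minimally generated.
\end{CLAI}

\begin{proof}
As $K$ is a compact subspace of $2^{\w^\w}$, the algebra $\Clop(K)$ is generated by the sets $g_x=\{F\in K:x\in F\}$, $x\in\w^\w$. Given $x\neq y$, take $n$ with $x|n\ne y|n$. A set containing $x$ and $y$ meets both $[x|n]$ and $[y|n]$ and is included in neither. By the definition of $K$,
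\[ g_x\cap g_y=\{F\in K:[x|n]\cup[y|n]\sub F\}.\]
The right-hand side depends only on two finite sequences. So there are only countably many such intersections, and Proposition \ref{mg:1} applies.
\end{proof}

\begin{CLAI}\label{ex:4}
The space $K$ is not WRN.
\end{CLAI}

\begin{proof}
Let $X$ be a Banach space and let $\vf:K\to X^*$ be a weak*-continuous injection. We have to find a copy of $\ell_1$ in $X$. After a translation we may assume that $\vf(\emptyset)=0$. The weak*-compact set $\vf(K)$ is bounded in norm, say by $M>0$.

For each $x\in\w^\w$ we have $\vf(\{x\})\ne0$, so we can pick $e_x\in X$ with $\vf(\{x\})(e_x)=1$. The function $F\mapsto\vf(F)(e_x)-\chi_F(x)$ is continuous on $K$ and vanishes at $\emptyset$ and at $\{x\}$. The compact sets $\{F\in K:F\sub[x|n]\}$ decrease with $n$, and their intersection consists of just these two points. Hence there is an integer $m(x)\ge\|e_x\|$ such that
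\begin{equation}\label{eq:1}
|\vf(F)(e_x)-\chi_F(x)|<1/4\quad\mbox{for all $F\in K$ with $F\sub[x|m(x)]$.}
\end{equation}

Take $s$ and $(x_i)_i$ given by Lemma \ref{pr:1} for this function $m$. Then $\|e_{x_i}\|\le|s|$, and $F(s,Z)\sub[s]\sub[x_i|m(x_i)]$ for all $i$ and $Z$. Moreover, $x_i\in F(s,Z)$ if and only if $i\in Z$. So \eqref{eq:1} gives
\begin{equation}\label{eq:2}
|\vf(F(s,Z))(e_{x_i})-\chi_Z(i)|<1/4\quad\mbox{for all $i\in\w$ and $Z\sub\w$.}
\end{equation}

Given real numbers $a_0,\dots,a_k$, let $Z=\{i\le k:a_i>0\}$ and
\[ x^*=\vf(F(s,Z))-\vf(F(s,\w\sm Z)).\]
By \eqref{eq:2}, $x^*(e_{x_i})>1/2$ for $i\in Z$ and $x^*(e_{x_i})<-1/2$ for $i\notin Z$. Therefore
\[ \frac12\sum_{i\le k}|a_i|\le x^*\Big(\sum_{i\le k}a_ie_{x_i}\Big)\le 2M\Big\|\sum_{i\le k}a_ie_{x_i}\Big\|\le 2M|s|\sum_{i\le k}|a_i|,\]
that is, $(e_{x_i})_i$ is equivalent to the usual basis of $\ell_1$.
\end{proof}

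We have arrived at the theorem of Avil\'es, Mart\'inez-Cervantes and Plebanek.

\begin{THEO}\label{ex:5}
Some minimally generated Boolean algebra has a Stone space that is separable, Rosenthal compact and not weakly Radon-Nikod\'ym.
\end{THEO}

\begin{proof}
The algebra $\Clop(K)$ is minimally generated by Claim \ref{ex:3}. Its Stone space is $K$, which has the required properties by Claims \ref{ex:2} and \ref{ex:4}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMP} A.\ Avil\'es, G.\ Mart\'inez-Cervantes and G.\ Plebanek, \emph{Weakly Radon-Nikod\'ym Boolean algebras and independent sequences}, Fund.\ Math.\ 241 (2018), 45--66. Statement numbers refer to the preprint arXiv:1610.04257.

\bibitem{GM12} E.\ Glasner and M.\ Megrelishvili, \emph{Representations of dynamical systems on Banach spaces not containing $l_1$}, Trans.\ Amer.\ Math.\ Soc.\ 364 (2012), 6395--6424.

\bibitem{Ko89} S.\ Koppelberg, \emph{Minimally generated Boolean algebras}, Order 5 (1989), 393--406.

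\bibitem{MC} G.\ Mart\'inez-Cervantes, \emph{On weakly Radon-Nikod\'ym compact spaces}, arXiv:1509.05324.

\bibitem{Nam87} I.\ Namioka, \emph{Radon-Nikod\'ym compact spaces and fragmentability}, Mathematika 34 (1987), 258--281.

\bibitem{Ro74} H.\ P.\ Rosenthal, \emph{A characterization of Banach spaces containing $l^1$}, Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ 71 (1974), 2411--2413.

\bibitem{Ta79} M.\ Talagrand, \emph{Espaces de Banach faiblement $\mathcal K$-analytiques}, Ann.\ of Math.\ 110 (1979), 407--438.

\end{thebibliography}

\end{document}
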